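\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\def\lotimes{\otimes^{\mathrm L}}
\def\A{\mathscr A}\def\C{\mathscr C}\def\P{\mathscr P}\def\cQ{\mathscr Q}
\def\T{\mathscr T}\def\X{\mathscr X}\def\Y{\mathscr Y}
\def\rC{\mathrm C}\def\rD{\mathrm D}
\def\Z{\mathbb Z}\def\KK{\mathbb K}\def\fB{\mathfrak B}
\def\La{\Lambda}\def\Ga{\Gamma}\def\Si{\Sigma}
\newcommand{\PI}[1]{\Pi\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
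\newtheorem{Qs}[Thm]{Question}
\newtheorem{Setup}[Thm]{Setting}
\numberwithin{equation}{section}

\title[Reflections of Calabi--Yau completions]{Reflections of Calabi--Yau completions\\ and non-uniqueness for root pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanihara attached a Calabi--Yau completion to a root $U$ of a shifted inverse dualizing bimodule together with a rectangular Lefschetz decomposition, and asked whether its derived Morita class depends only on $U$. We show that it does not. For every $a\geq4$, in characteristic zero, we construct a cyclically invariant $a$-th root on a smooth and proper dg algebra which has infinitely many pairwise inequivalent completions. The main tool is a reflection theorem: a spherical twist acts on the potentials of a Calabi--Yau dg algebra by a Picard--Lefschetz formula, and a potential and its reflection give two root pairs with the same root. In the opposite direction, we prove that completions with the same root become derived Morita equivalent after taking the $a$-Segre product with any non-negatively graded dg category.
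\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Lefschetz decompositions are a basic source of Calabi--Yau categories. Suppose that the anticanonical bundle of a smooth projective variety is the $a$-th power of an ample line bundle $L$. A decomposition of its derived category into blocks $\P,\P\otimes L,\ldots,\P\otimes L^{a-1}$ then gives a categorical crepant resolution of the cone \cite{Ku}. Different blocks give different resolutions. For example, on a product of two projective spaces of the same dimension, the two projections give the two sides of a standard flop. These are derived equivalent \cite{BO}, and one would like to know whether such an equivalence exists for formal reasons.

Root pairs, introduced by Hanihara \cite{Ha}, are the algebraic framework for this problem. The aim of this paper is to show that the resulting Calabi--Yau category does depend on the block, to explain the mechanism behind this, and to exhibit a form of independence which remains true.

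\subsection{Root pairs with the same root}
An \emph{$a$-th root pair} $(U,\P)$ on a dg category $\A$ consists of an invertible bimodule $U$ with $U^a\simeq\RHom_{\A^e}(\A,\A^e)[d]$ and a subcategory $\P$ whose first $a$ translates under $U$ form a semi-orthogonal decomposition of $\per\A$. Its \emph{Calabi--Yau completion} is the restriction to $\P$ of the derived tensor category of $U$. For $a=1$ this is Keller's construction \cite{Ke}. It is $(d+1)$-Calabi--Yau when $\A$ is smooth and $U$ is cyclically invariant \cite[3.3]{Ha}.

\begin{Qs}[{\cite[2.13]{Ha}}]\label{Q}
If two root pairs $(U,\P)$ and $(U,\cQ)$ share the root $U$, must their completions be derived Morita equivalent?
\end{Qs}

The answer is yes for $a=1$, and for the standard flops above, whose two sides are completions of root pairs (see \cite{HN}). It is also yes for connective Calabi--Yau completions with finite dimensional $H^0$ when $d\leq2$, since these are determined by their cluster categories (see \cite[Section 1.2]{HI}). Our main result is that the answer is no in general, even when each block is generated by one exceptional object. Throughout, $k$ is a field of characteristic different from $2$.

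\begin{Thm}[=\ref{main}]\label{imain}
Let $a\geq4$, let $m\geq a-1$ be odd, and put $d=a(m-1)+2$. There is a family $\PI t$, $t\in k$, of $(d+1)$-Calabi--Yau dg algebras, each free on $11$ generators of negative degree, with the following properties.
\begin{enumerate}
\item $\PI t$ and $\PI{t'}$ are derived Morita equivalent if and only if $t'\in\{t,1-t\}$.
\item For every $t$ there are a smooth, proper and connective dg algebra $A$, a cyclically invariant $a$-th root $U$ of $\RHom_{A^e}(A,A^e)[d]$, and exceptional objects $Q_j\in\per A$ for $j\in\Z$, such that $(U,Q_j)$ is a root pair with completion $\PI{t+j}$.
\end{enumerate}
\end{Thm}

Thus in characteristic $0$ a single root has infinitely many inequivalent completions. In characteristic $p>2$ it has at least $(p+1)/2$, so Question \ref{Q} has a negative answer there too.

\subsection{Reflections}
The examples come from a general operation on Calabi--Yau dg algebras. A cyclic cocycle $c$ on a finite dimensional graded algebra $\La$ deforms the trivial extension of $\La$, and the Koszul dual of the deformation is a Calabi--Yau dg algebra $\PI c$. One should think of $c$ as a potential. Suppose that $\La$ contains a symmetric subalgebra $B$ whose complement is a free $B$-bimodule. Restriction to $B$ followed by transfer then defines an involution
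\[ s_B(c)=c-(\text{transfer}\circ\text{restriction})(c). \]

\begin{Thm}[=\ref{refl}]\label{irefl}
In Setting \ref{setB}, if $c$ and $c'$ are cyclic cocycles with $[c']=s_B[c]$, then $\PI c$ and $\PI{c'}$ are the completions of two root pairs with the same root.
\end{Thm}

For Theorem \ref{imain} we take $\La$ to be the nil-Coxeter algebra of the symmetric group $\mathfrak S_3$. On a line of potentials, the reflection is $t\mapsto-t$, while an automorphism of $\La$ gives $t\mapsto1-t$. Both maps preserve the root, but only the second preserves the completion. Together they generate an infinite dihedral group.

\subsection{What the root determines}
The dependence on $\P$ disappears after applying the $a$-Segre product $\#_a$ of \cite[Section 6]{Ha}.

\begin{Thm}[=\ref{segre}]
Let $\Pi$ and $\Pi'$ be the completions of two $a$-th root pairs with the same root. For every non-negatively Adams graded dg category $\Y$, the dg categories $\Pi\#_a\Y$ and $\Pi'\#_a\Y$ are derived Morita equivalent.
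\end{Thm}

In particular, Theorem \ref{imain} shows that a factor cannot be cancelled from an $a$-Segre product.

\subsection{Earlier work and scope}
The bimodule underlying the reflection is a spherical twist \cite{ST,AL}. Its effect on the simple module is a relative syzygy as in \cite{Al}, and the construction was suggested by the exotic endotrivial modules over dihedral groups and over the subalgebra $A(1)$ of the Steenrod algebra \cite{AP}. That a twist should reflect deformation parameters is modelled on the reflection functors of \cite{CBH}. The resulting integer translations resemble those for primitive quotients of $U(\mathfrak{sl}_2)$ \cite{Ho}. We use the transfer in Hochschild cohomology \cite{Li} and the obstruction class for deforming modules \cite{Lo}. For the relation between extensions of $\La$ by its dual and deformed Calabi--Yau completions, see \cite{HLW}.

Our completions are dg algebras with cohomology in negative degrees. We do not settle Question \ref{Q} under the extra assumption that both completions are ordinary algebras, nor for $a=2,3$, nor in characteristic $2$.

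\section{Calabi--Yau completions and Koszul duality}
All objects carry a cohomological degree, subject to the Koszul sign rule, and an Adams grading, which we call the \emph{weight}. The weight shift is $M(j)_i=M_{i+j}$, and $D$ is the $k$-dual. Modules are right modules. A \emph{free} module is a direct sum of shifts of the free module of rank one.

For graded algebras with zero differential, $\Ext^n$ and $\HH^n$ include all internal degrees, and we call $n$ the \emph{arity}. A class of arity $n$ and internal cohomological degree $i$ is a morphism of \emph{total degree} $n+i$ in the derived category.

\subsection{Root pairs and graded cluster categories}
\begin{Def}[{\cite[2.5, 2.8]{Ha}}]
Let $U$ be an invertible bimodule over a dg category $\A$ with $U^a\simeq\RHom_{\A^e}(\A,\A^e)[d]$, where powers are derived tensor powers. For a full subcategory $\P\subset\A$, we call $(U,\P)$ an \emph{$a$-th root pair} if
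\begin{enumerate}
\item the objects $P\lotimes_\A U^i$ with $P\in\P$ and $0\leq i\leq a-1$ generate $\per\A$, and
\item $\RHom_\A(P\lotimes_\A U^i,P')=0$ for $P,P'\in\P$ and $1\leq i\leq a-1$.
\end{enumerate}
The \emph{completion} has the objects of $\P$ and morphism complexes $\bigoplus_{i\geq0}\RHom_\A(P,P'\lotimes_\A U^i)$.
\end{Def}

The root $U$ is \emph{cyclically invariant} if the isomorphism above can be chosen so that its class in $H^{-d}(U^a\lotimes_{\A^e}\A)$ is fixed by the cyclic permutation of the factors. These notions are compatible with derived Morita equivalence. When we speak of root pairs on a dg algebra $A$, we take $\A$ to be a dg enhancement of $\per A$.

Let $\Pi$ be a smooth dg algebra with finite dimensional weight components such that
\begin{equation}\label{eqCY}
\Pi_{<0}=0,\qquad \Pi_0=k,\qquad \RHom_{\Pi^e}(\Pi,\Pi^e)[d+1]\simeq\Pi(a)
\end{equation}
for some $a\geq1$. By smoothness, $k$ is perfect on each side. The \emph{graded cluster category} is
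\[ \rC^\Z(\Pi)=\per^\Z\Pi/\thick\{k(j)\mid j\in\Z\}. \]
Let $\C(\Pi)$ be its enhancement by the Drinfeld quotient of the dg category of cofibrant perfect graded modules. The weight shift is a dg automorphism of $\C(\Pi)$, and we let $U$ be the bimodule $(X,Y)\mapsto\C(\Pi)(X,Y(1))$. We need the following results of Hanihara.

\begin{Thm}[{\cite[3.9, A.7, A.11]{Ha}}]\label{Han}
Let $\Pi$ be as above.
\begin{enumerate}
\item The exceptional sequence $\Pi,\Pi(1),\ldots,\Pi(a-1)$ generates $\rC^\Z(\Pi)$, and $\C(\Pi)$ is derived Morita equivalent to the smooth and proper dg algebra $A=(\Pi_{i-j})_{0\leq i,j\leq a-1}$.
\item $(U,\Pi)$ is a cyclically invariant $a$-th root pair of the $d$-shifted inverse dualizing bimodule, and its completion is $\Pi$.
\item The functor $\per^\Z\Pi\to\rC^\Z(\Pi)$ is bijective on morphisms from objects of $\thick\{\Pi(j)\mid j\leq a-1\}$ to objects of $\thick\{\Pi(j)\mid j\geq0\}$.
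\end{enumerate}
\end{Thm}

By (1) and (2), the Serre functor of $\rC^\Z(\Pi)$ is $(-a)[d]$.

\subsection{Calabi--Yau dg algebras from cyclic cocycles}\label{cyclic}
Fix integers $a\geq2$ and $d$, and put $N=d+1$. Let $\La=\La_0\oplus\cdots\oplus\La_{a-1}$ be a finite dimensional graded algebra with zero differential and $\La_0=k$. Consider the trivial extension
\[ E=\La\oplus D\La[-N](-a). \]
Its augmentation ideal $\bar E$ has positive weights. Evaluation at $1$ is a non-degenerate graded symmetric trace $\tr\colon E\to k$, so $E[N](a)\simeq DE$ as bimodules. We give $E$ a third grading, the \emph{level}, by placing $\La$ in level $0$ and its dual in level $1$.

A Hochschild cochain of $E$ cannot raise the level by more than $1$. A cochain $c$ of arity $n$ and level $1$ vanishes on arguments from $D\La$, and is the same as the linear form $\tr(v_0\,c(v_1,\ldots,v_n))$ on $\La^{\otimes(n+1)}$. Hence $\HH^n(E)$ vanishes in levels $\geq2$, and its level $1$ part is dual to $\HH_n(\La)$.

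Fix $n\geq2$, and let $V\subset\HH^n(E)$ be the space of classes of level $1$, weight $0$ and total degree $2$. By a \emph{cyclic cocycle} we mean a normalized cocycle $c$ of these degrees whose linear form, read on $\La[1]^{\otimes(n+1)}$, is invariant under cyclic permutations.

Let $\fB=\bigoplus_{i\geq0}\bar E[1]^{\otimes i}$ be the bar construction, with differential $\partial$. A cyclic cocycle $c$ defines a coderivation $\partial_c$ with $[\partial,\partial_c]=0$. Also $\partial_c^2=0$, because it has level $2$. Thus $\partial+\partial_c$ defines an $A_\infty$-algebra $E_c$. Write $M^*$ for the dual taken in each weight, $(M^*)_j=D(M_j)$, and put
\[ \PI c=(\fB,\partial+\partial_c)^*. \]
This dg algebra is free on $\bar E[1]^*$. For the standard facts on bar constructions and Koszul duality used below, see \cite{Le,LPWZ}. The following is also standard, compare \cite{VdB,HLW}.

\begin{Lem}\label{isCY}
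$\Pi=\PI c$ is smooth and satisfies \eqref{eqCY}.
\end{Lem}
\begin{proof}
For a finite dimensional $A_\infty$-bimodule $M$ over $E_c$, put $M^\dagger=(\fB\otimes M\otimes\fB)^*=\Pi\otimes M^*\otimes\Pi$. Then $E_c^\dagger$ is a semi-free bimodule resolution of $\Pi$ of finite rank, and its $\Pi^e$-dual is $(DE_c)^\dagger$. The cyclic invariance of $c$ says that $\tr$ gives a strict isomorphism $E_c[N](a)\to DE_c$ of $A_\infty$-bimodules. Hence $(DE_c)^\dagger\simeq\Pi(a)[-N]$.
\end{proof}

\section{The reflection theorem}
We keep the notation of Section \ref{cyclic}.

\begin{Setup}\label{setB}
Let $B\subset\La$ be a graded subalgebra such that:
\begin{enumerate}
\item $B$ has a homogeneous non-degenerate graded symmetric trace $\varepsilon\colon B\to k$;
\item $\La=B\oplus F$ as $B$-bimodules, with $F$ free;
\item the element $z\in D\La[-N](-a)\subset E$ obtained by extending $\varepsilon$ by zero on $F$ has even degree.
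\end{enumerate}
\end{Setup}

Then $z$ commutes with $B$, $z^2=0$, and there is a decomposition of $B$-bimodules
\begin{equation}\label{eqdec}
E=B\oplus Bz\oplus F',\qquad Bz\simeq B\ \text{ up to shift},\qquad F'\text{ free}.
\end{equation}
Here $F'$ is the sum of $F$ and its shifted dual, which is free since $B^e$ is Frobenius. In particular $E$ is free over $B$ on each side, and $\Ga=\End_B(E)$ is a graded matrix algebra over $B$. Let $\rho\colon E\to\Ga$ be left multiplication. We obtain maps
\[ \iota\colon\HH_n(B)\to\HH_n(\La),\qquad \tau\colon\HH_n(\La)\xrightarrow{\ \rho\ }\HH_n(\Ga)\simeq\HH_n(B), \]
where $\iota$ comes from the inclusion and the last isomorphism is the generalized trace.

\begin{Lem}\label{two}
We have $\tau\iota=2$.
\end{Lem}
\begin{proof}
The map $B\to\Ga$ is block diagonal for \eqref{eqdec}, so $\tau\iota$ is the sum of the contributions of three blocks. Since $z$ is even, each of the first two contributes the identity. The third block factors through a graded matrix algebra over $k$, whose Hochschild homology vanishes in positive arity.
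\end{proof}

\begin{Def}
Viewing $c\in V$ as a linear form on $\HH_n(\La)$, define its \emph{reflection} by
\[ s_B(c)=c-c\circ\iota\circ\tau\in V. \]
\end{Def}
By Lemma \ref{two}, $s_B$ is an involution.

\begin{Thm}\label{refl}
Let $c$ and $c'$ be cyclic cocycles of arity $n\geq2$ with $[c']=s_B[c]$. Then there is a quasi-equivalence
\[ \Phi\colon\C(\PI{c'})\to\C(\PI c) \]
commuting with the weight shift. Consequently, $(U,\PI c)$ and $(U,\Phi\PI{c'})$ are root pairs on $\C(\PI c)$ with the same cyclically invariant root, and their completions are $\PI c$ and $\PI{c'}$.
\end{Thm}

The proof occupies the next section. We construct a bimodule $K$ over the undeformed algebra $E$ which is invertible modulo free bimodules. We show that it intertwines $c$ and $s_B(c)$, so that it deforms to a bimodule over $E_{c'}$ and $E_c$. The functor $\Phi$ is given by the Koszul dual of this deformation.

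\section{Proofs}
\subsection{The twist bimodule}
Put $X=E\otimes_BE$ and define $K$ by the exact sequence of $E$-bimodules
\begin{equation}\label{eqK}
0\to K\xrightarrow{\ i\ }X\xrightarrow{\ \mu\ }E\to0,
\end{equation}
where $\mu$ is multiplication. The sequence splits on each side, so $K$ is free on each side. It lies in levels $0,1,2$. The element
\[ \kappa=z\otimes1-1\otimes z\in K \]
is even, has level $1$, and commutes with $B$. Since $z^2=0$, we have
\begin{equation}\label{eqsign}
\kappa z=z\otimes z=-z\kappa.
\end{equation}

\begin{Lem}\label{twist}
\begin{enumerate}
\item The map $E\to K$, $v\mapsto v\kappa$, is a split injection of $(E,B)$-bimodules with free cokernel.
\item Left multiplication $E\to\End_E(K)$ is a split injection of $E$-bimodules with free cokernel.
\item For $j>0$, we have $\Ext^j_{E^e}(K,K)\simeq\HH^j(E)$ compatibly with all gradings, and $-\otimes_EK$ induces a bijection $\Ext^j_E(k,k)\to\Ext^j_E(k\otimes_EK,k\otimes_EK)$.
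\end{enumerate}
\end{Lem}
\begin{proof}
Let $\lambda\colon E\to B$ be the $B$-bimodule map with $\lambda(z)=1$ which vanishes on $B\oplus F'$. Then $\tr=\varepsilon\lambda$. Both traces are non-degenerate, so $w\mapsto\lambda(w\,\cdot-)$ is a bijection $E\to\Hom_B(E,B)$. Hence
\begin{equation}\label{eqself}
X\to\Hom_B(E,E),\qquad v\otimes w\mapsto v\lambda(w\,\cdot-)
\end{equation}
is a bijection.

(1) By \eqref{eqdec}, $X=(E\otimes1)\oplus(E\otimes z)\oplus(E\otimes_BF')$, and $K$ maps isomorphically onto $X/(E\otimes1)$. Therefore the $(E,B)$-bimodule map $\pi\colon K\to E$, $v\otimes w\mapsto v\lambda(w)$, has free kernel. It satisfies $\pi(v\kappa)=-v$.

(2) Define a bimodule map $g\colon X\to\Hom_E(X,K)$ by $g(\xi)(\xi')=\mu(\xi)\xi'-\xi\mu(\xi')$. It fits into a commutative diagram with exact rows, in which the right vertical map is left multiplication:
\[ \xymatrix@R=6mm{
0\ar[r]&K\ar[r]\ar[d]_{-1}&X\ar[r]\ar[d]^g&E\ar[r]\ar[d]&0\\
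0\ar[r]&\Hom_E(E,K)\ar[r]&\Hom_E(X,K)\ar[r]&\Hom_E(K,K)\ar[r]&0. } \]
It suffices to show that $g$ is injective with free cokernel. Identify $\Hom_E(X,K)$ with $\Hom_B(E,K)$. Since $\lambda(1)=0$, we have
\[ \pi\bigl(g(v\otimes w)(v'\otimes1)\bigr)=-v\lambda(wv'). \]
So $\pi_*g$ is the negative of the bijection \eqref{eqself}. Thus $g$ is injective with cokernel $\Hom_B(E,\ker\pi)$. This bimodule is free, because $\ker\pi$ is free and $\Hom_B(E,E\otimes_kB)\simeq E\otimes_kE$ up to shift.

(3) As $K$ is free on each side, adjunction gives
\[ \Ext^j_{E^e}(K,K)=\HH^j(E,\End_E(K)),\qquad
\Ext^j_E(k\otimes_EK,k\otimes_EK)=\Ext^j_E(k,k\otimes_E\End_E(K)). \]
Free modules over $E$ and $E^e$ are injective, so the claims follow from (2).
\end{proof}

\subsection{A Picard--Lefschetz formula}
A class $c\in V$ is a morphism $E\to E[2]$ in $\rD(E^e)$. For every bimodule $M$ it gives two morphisms
\[ c\otimes M,\ M\otimes c\colon M\to M[2]. \]
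They are natural in $M$, and both are equal to $c$ when $M=E$. On the bar complex they are represented by the cochains $c(v_1,\ldots,v_n)w$ and $w\,c(v_1,\ldots,v_n)$, where $w\in M$.

\begin{Prop}\label{PL}
For $c\in V$ we have $K\otimes c=s_B(c)\otimes K$ in $\Ext^n_{E^e}(K,K)$.
\end{Prop}
\begin{proof}
Put $e=c\circ\iota\circ\tau\in V$. We must prove that
\[ c\otimes K-K\otimes c=e\otimes K. \]
Let $\delta\colon E\to K[1]$ be the class of \eqref{eqK}. Let $W$ be the space of classes $\omega\in\Ext^n_{E^e}(K,K)$ of level $1$, weight $0$ and total degree $2$ with $\omega\delta=0$.

\emph{Step 1: both sides lie in $W$.} By naturality, $(c\otimes K)\delta=\delta c=(K\otimes c)\delta$, which deals with the left side. Similarly $(e\otimes K)\delta=\delta e$. Since $\delta\mu=0$, it is enough to show that $e$ factors through $\mu$.

Consider the linear form
\[ \HH_n(E)\xrightarrow{\ \rho\ }\HH_n(\Ga)\simeq\HH_n(B)\xrightarrow{c\circ\iota}k. \]
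The first two maps preserve the level, so this form is supported on the level $0$ part $\HH_n(\La)$, where it equals $e$. Thus it corresponds to $e$ under $D\HH_n(E)=\HH^n(E,DE)$. It factors through $\HH_n(E,\Ga)$, so $e$ is in the image of $\HH^n(E,D\Ga)\to\HH^n(E,DE)$. Now $\tr$ identifies $E$ with $DE$ up to shift, and hence $\Ga=\Hom_B(E,E)$ with $\Hom_B(E,DE)=DX$. Under these identifications $D\rho=\mu$. So $e$ factors through $\mu$.

\emph{Step 2: an injective map on $W$.} The bimodule $X$ is induced from the $B$-bimodule $B$. Hence $\Ext^n_{E^e}(X,K)=\HH^n(B,K)$. By Lemma \ref{twist}(1) and \eqref{eqdec},
\[ \HH^n(B,K)=\HH^n(B)\,\kappa\oplus\HH^n(B)\,z\kappa. \]
Each summand is isomorphic to $\HH^n(B)$, and they lie in levels $1$ and $2$ respectively. The long exact sequence of \eqref{eqK} shows that every $\omega\in W$ has the form $(\beta\kappa)\circ i$ with $\beta\in\HH^n(B)$.

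Let $\hat\kappa\colon X\to K$ be the bimodule map with $1\otimes1\mapsto\kappa$. The endomorphism $i\hat\kappa$ of $X$ sends $1\otimes1$ to $z\otimes1-1\otimes z$. So it acts on $\HH^n(B,K)$ as left multiplication by $z$ minus right multiplication by $z$. By \eqref{eqsign},
\[ (\beta\kappa)\circ i\circ\hat\kappa=\beta(z\kappa-\kappa z)=2\beta z\kappa. \]
Since $2\neq0$ in $k$, the map $\omega\mapsto\omega\hat\kappa$ is injective on $W$.

\emph{Step 3: comparison.} Consider the restriction
\[ \res\colon\HH^n(E)\to\HH^n(B,E)=\HH^n(B)\oplus\HH^n(B)z. \]
As $c$ has level $1$, we have $\res c=\beta z$ for some $\beta\in\HH^n(B)$. Under $Bz\simeq DB$ this class is the linear form $c\circ\iota$. By Lemma \ref{two}, $e\circ\iota=2\,c\circ\iota$, so $\res e=2\beta z$. Using \eqref{eqsign} again,
\[ (c\otimes K-K\otimes c)\hat\kappa=(\res c)\kappa-\kappa(\res c)=2\beta z\kappa=(\res e)\kappa=(e\otimes K)\hat\kappa. \]
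The assertion follows from Steps 1 and 2.
\end{proof}

\subsection{Deforming the twist}
Let $c$ and $c'$ be as in Theorem \ref{refl}. Let $S=k[h]$, where $h$ has degree $0$, weight $0$ and level $-1$. Denote by $\Delta_0$ the differential of the two-sided bar complex $\fB\otimes K\otimes\fB$.

\begin{Lem}\label{deform}
There is a homogeneous differential $\Delta=\Delta_0+h\Delta_1+h^2\Delta_2$ on $(\fB\otimes K\otimes\fB)[h]$ making it a dg bicomodule over $(\fB[h],\partial+h\partial_{c'})$ on the left and $(\fB[h],\partial+h\partial_c)$ on the right.
\end{Lem}
\begin{proof}
A bicomodule endomorphism of $\fB\otimes K\otimes\fB$ is determined by its projection to $K$. Under the commutator with $\Delta_0$, these endomorphisms form the bar complex computing $\Ext_{E^e}(K,K)$. Since $K$ lies in levels $0,1,2$, there are no non-zero ones of level $\geq3$.

Put $\Delta'=\partial_{c'}\otimes1\otimes1+1\otimes1\otimes\partial_c$. Then $[\Delta_0,\Delta']$ is a closed bicomodule endomorphism. Its class is the usual obstruction $\pm(c'\otimes K-K\otimes c)$, which is zero by Proposition \ref{PL}. So we can add to $\Delta'$ a bicomodule endomorphism of arity $n-1$, of the same degree, weight and level, to obtain $\Delta_1$ with $[\Delta_0,\Delta_1]=0$.

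Since $\partial_c^2=\partial_{c'}^2=0$, the square $\Delta_1^2$ is a closed bicomodule endomorphism. It has level $2$ and arity $2n-2>0$. By Lemma \ref{twist}(3), its class lies in the level $2$ part of $\HH^{2n-2}(E)$, which is zero. Choose a homogeneous bicomodule endomorphism $\Delta_2$ of level $2$ with $[\Delta_0,\Delta_2]=-\Delta_1^2$. Finally, $[\Delta_1,\Delta_2]$ and $\Delta_2^2$ are bicomodule endomorphisms of levels $3$ and $4$, so they vanish. Hence $\Delta^2=0$.
\end{proof}

Dualize over $S$ in each weight. We obtain dg $S$-algebras $\widetilde\Pi'$ and $\widetilde\Pi$ and a dg bimodule
\[ \widetilde\KK=\widetilde\Pi'\otimes_S(K^*\otimes S)\otimes_S\widetilde\Pi, \]
which is semi-free on each side. Their weight components are bounded complexes of finitely generated free $S$-modules, graded by the level. At $h=1$ they specialize to $\Pi'=\PI{c'}$, $\Pi=\PI c$ and a bimodule $\KK$. At $h=0$ both algebras become $\overline\Pi=(\fB,\partial)^*$, and we denote the bimodule by $\overline\KK$.

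\begin{Prop}\label{KK}
\begin{enumerate}
\item $\KK$ is a perfect right $\Pi$-module.
\item $k\otimes_{\Pi'}\KK$ has finite dimensional cohomology.
\item The cone of the action map $\Pi'\to\RHom_\Pi(\KK,\KK)$ has finite dimensional cohomology.
\end{enumerate}
\end{Prop}
\begin{proof}
We use the following consequence of the graded Nakayama lemma. Let $Y$ be a complex over $S$ whose weight components are perfect and graded by the level. Suppose that its derived specialization at $h=0$ has finite dimensional cohomology. Then almost all weight components of $Y$ are acyclic. So $Y$ is perfect over $S$, and its derived specialization at $h=1$ has finite dimensional cohomology.

At $h=0$, the complexes $\widetilde\KK\otimes_{\widetilde\Pi}S$ and $S\otimes_{\widetilde\Pi'}\widetilde\KK$ compute the duals of $\Tor^E(k,K)$ and $\Tor^E(K,k)$. These are finite dimensional because $K$ is free on each side. Hence both complexes are perfect over $S$. The second one gives (2).

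For (1), we claim that a dg $\widetilde\Pi$-module $M$ with weights bounded below is perfect if $M\lotimes_{\widetilde\Pi}S$ is perfect over $S$. Suppose that $M$ is not acyclic, and let $j$ be its lowest non-acyclic weight. Then $M_j\simeq(M\lotimes_{\widetilde\Pi}S)_j$ is perfect over $S$. Passing to the cone of $M_j\lotimes_S\widetilde\Pi\to M$ removes exactly this weight from $M\lotimes_{\widetilde\Pi}S$. The claim follows by induction on the number of non-acyclic weights of $M\lotimes_{\widetilde\Pi}S$. Thus $\widetilde\KK$ is perfect over $\widetilde\Pi$, and (1) follows.

It also follows that $\RHom_{\widetilde\Pi}(\widetilde\KK,\widetilde\KK)$ has perfect weight components and commutes with specialization. So it suffices to prove (3) at $h=0$. For a finite dimensional $E$-module $M$, put $M^\dagger=(M\otimes\fB)^*$. By Koszul duality, this contravariant functor identifies $\Ext_E(M,M')$ with $H^*\RHom_{\overline\Pi}(M'^\dagger,M^\dagger)$. We have $k^\dagger=\overline\Pi$, and there is a natural isomorphism
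\[ M^\dagger\otimes_{\overline\Pi}\overline\KK=(M\otimes\fB\otimes K\otimes\fB)^*\simeq(M\otimes_EK)^\dagger. \]
Therefore the action map induces on cohomology the map
\[ \Ext_E(k,k)\to\Ext_E(k\otimes_EK,k\otimes_EK). \]
By Lemma \ref{twist}(3), this is bijective in positive arity. In arity $0$ both sides are finite dimensional. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{refl}}
By Proposition \ref{KK}(1) and (2), the dg functor $-\otimes_{\Pi'}\KK$ preserves perfect modules and modules with finite dimensional cohomology. It therefore induces a dg functor $\Phi\colon\C(\Pi')\to\C(\Pi)$ which commutes with the weight shift.

We show that $\Phi$ is fully faithful on $\rC^\Z(\Pi')$. Let $0\leq i\leq a-1$ and $j\gg0$. By Theorem \ref{Han}(3), morphisms of any degree from $\Pi'(i)$ to $\Pi'(j)$ in the graded cluster category may be computed in the perfect derived category. Since $\KK$ is perfect, the same holds for morphisms from $\KK(i)$ to $\KK(j)$, after shifting both objects by a common weight. On these spaces $\Phi$ is the weight $j-i$ part of
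\[ H^*\Pi'\to H^*\RHom_\Pi(\KK,\KK), \]
which is bijective by Proposition \ref{KK}(3). Any $a$ consecutive weight shifts of $\Pi'$ generate $\rC^\Z(\Pi')$, so $\Phi$ is fully faithful.

Its essential image $\T$ is generated by an exceptional sequence, hence is admissible. It is stable under the weight shift, hence under the Serre functor $(-a)[d]$. Therefore $\T^\perp={}^\perp\T$ and $\rC^\Z(\Pi)=\T\times\T^\perp$. The exceptional object $\Pi$ lies in one of the two factors. Both factors are stable under the weight shift, so that factor is the whole category. Since $\T\neq0$, the functor $\Phi$ is a quasi-equivalence.

Finally, $\Phi$ carries the root pair of Theorem \ref{Han}(2) on $\C(\Pi')$ to a root pair $(U,\Phi\Pi')$. Its completion is
\[ \bigoplus_{j\geq0}\C(\Pi)(\Phi\Pi',\Phi\Pi'(j))\simeq\bigoplus_{j\geq0}\C(\Pi')(\Pi',\Pi'(j))\simeq\Pi'. \]
This completes the proof. \qed

\section{The nil-Coxeter algebra}
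\subsection{A line of potentials}
Fix $a\geq4$ and an odd integer $m\geq a-1$. Put
\[ n=a-1,\qquad N=d+1=a(m-1)+3, \]
so that $N$ is odd. Let
\[ \La=k\langle x,y\rangle/(x^2,\ y^2,\ xyx-yxy), \]
where $x$ and $y$ have degree $m$ and weight $1$. It has basis $1,x,y,xy,yx,xyx$, and its weights are at most $3\leq a-1$.

Let $u\in E$ be the element of the dual basis corresponding to $xyx$. It has even degree $N-3m=(a-3)(m-1)$, and $E=\La\oplus u\La$. Since $N$ is odd, $\tr(vw)=\tr(wv)$ holds without signs. Pairing with $xy$ and $yx$ gives
\[ xu=uy,\qquad yu=ux. \]

Let $B=k[x]/(x^2)$, with $\varepsilon$ the coefficient of $x$. Then $\La=B\oplus ByB$, and the bimodule $ByB$, with basis $y,xy,yx,xyx$, is free. The element $z$ has even degree $N-m$. So we are in Setting \ref{setB}.

Let $c_x$ be the linear form on $\La[1]^{\otimes a}$ which takes the value $1$ on $x\otimes\cdots\otimes x$ and vanishes on all other tensors of basis elements. Define $c_y$ in the same way. These forms are cyclically invariant, since $x$ and $y$ are even in $\La[1]$. They vanish whenever an argument is $1$ or a product of two elements of positive weight, so they are cocycles. As a cochain, $c_x$ sends $(x,\ldots,x)$ to $\pm z$. It thus has weight $0$ and total degree $n+(N-m)-nm=2$, and the same holds for $c_y$. For $t\in k$ put
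\[ c_t=t\,c_x+(t-1)\,c_y,\qquad \PI t=\PI{c_t}. \]
The algebra $\PI t$ is free on $11$ generators. They have negative degree, because $\bar E$ lies in degrees $\geq m-1\geq2$.

\begin{Lem}\label{act}
\begin{enumerate}
\item $s_B[c_t]=[c_{-t}]$.
\item $\PI t\simeq\PI{1-t}$ as Adams graded dg algebras.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Clearly $c_y\circ\iota=0$. To compute $c_x\circ\iota\circ\tau$, we use the basis $1,y,xy,u,uy,uxy$ of the right $B$-module $E$. Left multiplication acts on it as follows.
\[ \begin{array}{c|cccccc}
&1&y&xy&u&uy&uxy\\ \hline
x&1\cdot x&xy&0&uy&0&uxy\cdot x\\
y&y&0&xy\cdot x&u\cdot x&uxy&0
\end{array} \]
For $v\in\La$ write $\rho(v)=M_v\otimes1+P_v\otimes x$, with matrices $M_v$ and $P_v$ over $k$. By the table, $P_x$ is the projection onto the span of $1$ and $uxy$, and $P_y$ is the projection onto the span of $xy$ and $u$. All four of these vectors are even.

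The value of $c_x\circ\iota\circ\tau$ on $v_0\otimes\cdots\otimes v_n$ is the supertrace of $P_{v_0}\cdots P_{v_n}$, up to a Koszul sign which is trivial when all $P_{v_i}$ are even. This value vanishes unless the weights of the $v_i$ add up to $a=n+1$. Since $P_1=0$, only the case where every $v_i$ is $x$ or $y$ contributes. The value is then $2$ if all $v_i$ are equal, and $0$ otherwise. Hence
\[ c_x\circ\iota\circ\tau=2(c_x+c_y),\qquad s_B[c_t]=[c_t-2t(c_x+c_y)]=[c_{-t}]. \]

(2) Exchanging $x$ and $y$ takes $c_t$ to $(t-1)c_x+tc_y=-c_{1-t}$. The automorphism of $E$ which is $1$ on $\La$ and $-1$ on $u\La$ takes this to $c_{1-t}$.
\end{proof}

\subsection{Derived Morita classification}
\begin{Prop}\label{noniso}
If $\PI t$ and $\PI{t'}$ are derived Morita equivalent, then $t'\in\{t,1-t\}$.
\end{Prop}
\begin{proof}
We do not assume that the equivalence respects weights. Each $\PI t$ is connective, finite dimensional in each degree, and equal to $k$ in degree $0$. So it is an indecomposable silting object of the Krull--Schmidt category $\per\PI t$. By \cite[Theorem 2.26]{AI}, in this situation every indecomposable silting object is a shift of the given one. Hence a derived Morita equivalence takes the free module to a shift of the free module, and the two dg algebras are quasi-isomorphic.

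Both are free on generators of negative degree, with decomposable differentials. By the uniqueness of minimal models they are isomorphic. Dually, there is an $A_\infty$-isomorphism
\[ f=(f_i)_{i\geq1}\colon E_{c_t}\to E_{c_{t'}}, \]
where $f_i$ has degree $1-i$.

Since $n\geq3$, both $A_\infty$-algebras have underlying algebra $E$, and $f_1$ is a graded automorphism of $E$. Modulo $m$, the degrees in $\La$ are congruent to $0$ and those in $u\La$ are congruent to $2-n$. As $m\geq n$, the integers $0,-1,\ldots,2-n$ are pairwise incongruent modulo $m$. In particular $f_1$ preserves $\La$ and its degree $m$ part $kx\oplus ky$.

We have $(\alpha x+\beta y)^2=\alpha\beta(xy+yx)$, so $f_1$ permutes the lines $kx$ and $ky$. By Lemma \ref{act}(2), after possibly replacing $t'$ by $1-t'$ we may assume that it fixes both. The relation $xyx=yxy$ then forces $f_1(x)=\alpha x$ and $f_1(y)=\alpha y$ for one scalar $\alpha\neq0$. Let $\gamma\neq0$ be the scalar by which $f_1$ acts on the one dimensional degree $N$ part of $E$.

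Put $g_i=f_i(x,\ldots,x)$. Its degree is congruent to $1-i$ modulo $m$, so $g_i=0$ for $2\leq i\leq n-2$. Since $x^2=0$, the $A_\infty$-morphism equation on $n$ copies of $x$ reads
\[ f_1\bigl(c_t(x,\ldots,x)\bigr)=\alpha^nc_{t'}(x,\ldots,x)\pm\alpha xg_{n-1}\pm\alpha g_{n-1}x. \]
Multiply on the left by $f_1(x)=\alpha x$ and apply $\tr$. The last two terms vanish, because $x^2=0$ and $\tr$ is symmetric. We obtain $\gamma t=\alpha^at'$. The same argument for $y$ gives $\gamma(t-1)=\alpha^a(t'-1)$. Subtracting, $\gamma=\alpha^a$, and hence $t=t'$.
\end{proof}

We can now answer Question \ref{Q}.

\begin{Thm}\label{main}
Let $a\geq4$, let $m\geq a-1$ be odd, and put $d=a(m-1)+2$.
\begin{enumerate}
\item The $(d+1)$-Calabi--Yau dg algebras $\PI t$ and $\PI{t'}$ are derived Morita equivalent if and only if $t'\in\{t,1-t\}$.
\item For every $t\in k$ there are a smooth, proper and connective dg algebra $A$, a cyclically invariant $a$-th root $U$ of $\RHom_{A^e}(A,A^e)[d]$, and exceptional objects $Q_j\in\per A$ for $j\in\Z$, such that $(U,Q_j)$ is a root pair with completion $\PI{t+j}$.
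\end{enumerate}
In particular, if $k$ has characteristic $0$ and $t=0$, the root pairs $(U,Q_j)$ with $j\geq1$ have pairwise inequivalent completions.
\end{Thm}
\begin{proof}
The Calabi--Yau property is Lemma \ref{isCY}, and (1) follows from Lemma \ref{act}(2) and Proposition \ref{noniso}.

For (2), Lemma \ref{act} and Theorem \ref{refl} give quasi-equivalences
\[ \C(\PI{t+1})\simeq\C(\PI{-t})\to\C(\PI t),\qquad \C(\PI{t-1})\to\C(\PI{1-t})\simeq\C(\PI t) \]
for every $t$, all commuting with the weight shift. Composing them, we obtain such a quasi-equivalence $\C(\PI{t+j})\to\C(\PI t)$ for every $j\in\Z$. Let $Q_j$ be the image of $\PI{t+j}$, and let $A$ and $U$ be given by Theorem \ref{Han} for $\PI t$. The dg algebra $A$ is connective because $\PI t$ is. As at the end of the proof of Theorem \ref{refl}, $(U,Q_j)$ is a root pair with completion $\PI{t+j}$.
\end{proof}

The smallest case is $a=4$, $m=3$, $d=10$. By \cite[A.7(3)]{Ha}, the dg algebras $\PI{t+j}$ for $j\in\Z$ also share one ungraded cluster category, the triangulated hull of the orbit category of $\per A$ by $U$.

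\section{$a$-Segre products}
Let $\X$ and $\Y$ be Adams graded dg categories. Their \emph{$a$-Segre product} $\X\#_a\Y$ \cite[Section 6.2]{Ha} has objects $(X,Y,l)$ with $X\in\X$, $Y\in\Y$ and $0\leq l\leq a-1$. The morphism complex from $(X,Y,l)$ to $(X',Y',l')$ is
\[ \bigoplus_{i\in\Z}\X(X,X')_i\otimes\Y(Y,Y')_{i+l'-l}. \]
For $a=1$ we write $\X\#\Y$.

\begin{Thm}\label{segre}
Let $\Pi$ and $\Pi'$ be the completions of $a$-th root pairs $(U,\P)$ and $(U,\cQ)$ on a dg category $\A$. Let $\Y$ be an Adams graded dg category with $\Y_{<0}=0$. Then $\Pi\#_a\Y$ and $\Pi'\#_a\Y$ are derived Morita equivalent.
\end{Thm}
\begin{proof}
We may assume that $U$ is given by a dg automorphism $(1)$ of $\A$. Indeed, take $U$ cofibrant, replace $\A$ by the dg category of cofibrant perfect modules, and pass to the colimit along the quasi-equivalence $-\otimes_\A U$. This does not change the completions up to graded quasi-equivalence.

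Let $\Si$ have the objects of $\A$ and morphisms $\bigoplus_{i\geq0}\A(X,X'(i))$. We show that $\Pi\#_a\Y$ is derived Morita equivalent to $\Y\#\Si$, which does not involve $\P$.

First, $(P,Y,l)\mapsto(Y,P,a-1-l)$ gives an isomorphism $\Pi\#_a\Y\simeq\Y\#_a\Pi$ of dg categories, forgetting weights. To see this, reindex the direct sum above by $i+l'-l$.

Next let $\widehat\Pi$ have the objects of $\P$ and morphisms $\bigoplus_{i\in\Z}\A(P,P'(i))$. By the semi-orthogonality in the definition of a root pair, the inclusion $\Pi\to\widehat\Pi$ is a quasi-isomorphism in weights $>-a$. Since $\Y_{<0}=0$, only these weights of the second factor occur in $\Y\#_a\widehat\Pi$. Hence $\Y\#_a\Pi\to\Y\#_a\widehat\Pi$ is a quasi-equivalence.

Finally, $\Y\#_a\widehat\Pi$ is the full subcategory of $\Y\#\Si$ on the objects $(Y,P(l))$ with $0\leq l\leq a-1$. The objects $P(l)$ generate $\per\A$. Applying the dg functors $\A\to\Y\#\Si$, $X\mapsto(Y,X)$, we see that the objects $(Y,P(l))$ generate $\per(\Y\#\Si)$.
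\end{proof}

For example, let $\Y$ be the polynomial ring in $a$ variables of weight $1$. In characteristic $0$, the infinitely many inequivalent dg algebras $\PI j$, $j\geq1$, then have derived Morita equivalent $a$-Segre products with $\Y$, and these products are again Calabi--Yau by \cite[6.6]{Ha}.

\end{document}
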